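\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\catO}{\mathcal{O}}
\newcommand{\frf}{\mathfrak{f}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\al}{\alpha}
\newcommand{\Jso}{{}_{\so}J}
\newcommand{\Josp}{{}_{\osp}J}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\qtr}{qtr}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\coqtr}{coqtr}

\begin{document}

\title[Quantum $\osp(1|2n)$ and $\so(2n+1)$ knot invariants]
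{A short proof that the quantum $\osp(1|2n)$ and $\so(2n+1)$ knot invariants agree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clark constructed colored knot invariants from the quantum covering group of $\osp(1|2n)$, and proved that their super and non-super specializations agree up to a change of variable and a power of $\sqrt{-1}$. We give a short proof of both results for all dominant weights. Up to sign, his tangle operators are conjugates of the Reshetikhin--Turaev operators of $\so(2n+1)$ by explicit diagonal matrices. The power of $\sqrt{-1}$ is a sign which does not depend on the knot.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The Reshetikhin--Turaev construction \cite{RT} turns a simple module of a quantum group into a knot invariant. The quantum groups of $\osp(1|2n)$ and $\so(2n+1)$ have been known to be closely related since the work of Zhang \cite{Z}, and Blumen \cite{Bl} compared their invariants for the vector representation. Both algebras are specializations of the quantum covering group $\UU$ of Clark, Hill and Wang \cite{CHW}, in which the super sign is a parameter $\pi$ with $\pi^2=1$.

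With a view towards odd Khovanov homology, Clark \cite{C} attached a tangle invariant to $\UU$ and an arbitrary dominant weight, spin weights included, and compared its two specializations. His proof has two parts. The first verifies the Turaev moves for $\UU$ by direct computation. The second extends the twistor automorphism of \cite{CFLW} to the tensor powers of an enlarged algebra and to several kinds of modules, and uses the canonical basis to show that it fixes the quasi-$\cR$-matrix.

Since then, Xu and Zhang \cite{XZ} have related extensions of the two quantum groups by a change of parity and a Drinfeld twist, and Creutzig, McRae and Yang \cite{CMY} have obtained a braided equivalence for the non-spin modules. Fan and Zhu \cite{FZ} compare the link invariants of one- and two-parameter quantum groups by transporting modules, tensor products and elementary tangles. They recover Clark's comparison by applying a version of this scheme to his twistor.

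\subsection{}
We prove Clark's theorem in the following form. Here $\bt^2=-1$, $\tau^2=\pi$, $\rho$ is the sum of the positive roots, and $P\in\{0,1\}$ is the parity of $2\lambda$.

\begin{thm*}
Let $\lambda$ be a dominant weight. Clark's assignment of maps to tangle diagrams, recalled in \S\ref{subsec:maps}, is a functor from the category $\mathcal{OTAN}$ of oriented tangles modulo isotopy to the category $\catO$ of $\UU$-modules. Let $J_K^\lambda(q,\tau)$ be its value on an oriented link $K$ with $\ell$ components, and put $\Jso_K^\lambda(q)=J_K^\lambda(q,1)$ and $\Josp_K^\lambda(q)=J_K^\lambda(q,\bt)$. Then
\[
J_K^\lambda(q,\tau)=\tau^{\ell(\rho\cdot\lambda-P)}\,\Jso_K^\lambda(\tau^{-1}q).
\]
In particular, for every oriented knot $K$,
\[
\Josp_K^\lambda(q)=\bt^{\rho\cdot\lambda-P}\,\Jso_K^\lambda(\bt^{-1}q).
\]
\end{thm*}

In \cite{C} and \cite{FZ} the exponent of $\bt$ is an unspecified integer that is allowed to depend on $K$. The exponent above is even and depends only on $\lambda$.

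We do not construct the invariant first and compare afterwards. We show that each of Clark's maps is a diagonal conjugate of its $\so(2n+1)$ counterpart, up to sign, and both assertions follow together. No Turaev move is checked for $\UU$. Two observations keep the comparison short.
\begin{enumerate}
\item If $\lambda$ is adjoined to the root lattice as a free generator, then one bilinear form handles the module, its dual and all their tensor products, whether or not $\lambda$ is a spin weight.
\item A crossing is determined by its value on a single vector, on which the quasi-$\cR$-matrix acts trivially. So the two quasi-$\cR$-matrices are never computed or compared.
\end{enumerate}

The tools themselves are known. Twisting by a bicharacter goes back to Reshetikhin \cite{Re}. Our form $\phi$ and the rescaling of the Chevalley generators are adapted from the twistor of \cite{CFLW}, and diagonal corrections on tensor products appear in \cite{C,XZ,FZ}. Treating a highest weight as an extra node is a device familiar from framed quivers, and the cyclic vector in (2) is standard \cite[Chapter 23]{L}. Besides basic highest weight theory, we quote two results: the existence of the quasi-$\cR$-matrix, which is needed to define the invariant, and the Reshetikhin--Turaev theorem, which we apply only to the ordinary quantum group and to super vector spaces. From \cite{C} we take only definitions.

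\subsection{}
Section 2 recalls the modules of $\UU$ and the map $\cR$. Section 3 defines the maps attached to diagrams and states the classical theorem. Section 4 carries out the comparison and proves the theorem.

\section{The covering group and its modules}

\subsection{Roots and parameters}
Let $\al_1,\dots,\al_n$ be the simple roots of type $B_n$, and let $Q\subset X$ be the root and weight lattices. The invariant form is normalized by $\al_i\cdot\al_i=2d_i$, where $d_i=2$ for $i<n$ and $d_n=1$. It is even on $Q\times Q$ and integral on $Q\times X$. The parity $p:Q\to\Z/2\Z$ is the homomorphism with $p(\al_i)=p_i\equiv d_i$, so $\al_n$ is the only odd simple root. If $\rho$ is the sum of the positive roots, then
\begin{equation}\label{eq:rho}
\rho\cdot\nu\equiv\nu\cdot\nu\equiv 2p(\nu)\pmod 4\qquad(\nu\in Q),
\end{equation}
because the three expressions are additive modulo $4$ and agree on simple roots.

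Fix a dominant weight $\lambda$. Then $2\lambda\in Q$, and we let $P\in\{0,1\}$ be its parity. Taking $\nu=2\lambda$ in \eqref{eq:rho} gives
\begin{equation}\label{eq:P}
\rho\cdot\lambda\equiv 2\lambda\cdot\lambda\equiv P\pmod 2 .
\end{equation}

The base ring is $\kk=\Q(q,\bt)[\tau]/(\tau^4-1)$, where $\bt^2=-1$. Put
\[
\pi=\tau^2,\qquad v=\tau^{-1}q,\qquad \epsilon=\tau^{\rho\cdot\lambda-P}.
\]
Then $\epsilon^2=1$ by \eqref{eq:P}. The ring $\kk$ is a product of four fields, in each of which $v$ is transcendental, so $\Q(v)\subset\kk$. We will constantly use
\begin{equation}\label{eq:qv}
q=\tau v,\qquad \pi q=\tau^{-1}v .
\end{equation}
Set $[m]_i=\bigl((\pi q)^{d_im}-q^{-d_im}\bigr)/\bigl((\pi q)^{d_i}-q^{-d_i}\bigr)$, and form the binomial coefficients $\genfrac{[}{]}{0pt}{}{r}{k}_i$ from these in the usual way.

\subsection{Modules}
We need only weight modules of finite rank, on which the Cartan generators of $\UU$ act by scalars determined by the weight. Such a \emph{$\UU$-module} is an $(X\times\Z/2\Z)$-graded $\kk$-module of finite rank, with free homogeneous components, together with operators $E_i$ and $F_i$ of weights $\al_i$ and $-\al_i$ and parity $p_i$. Writing $|x|$ and $p(x)$ for the weight and parity of a homogeneous vector, the relations are
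\begin{gather}
(E_iF_j-\pi^{p_ip_j}F_jE_i)x=\delta_{ij}\,[\al_i\cdot|x|/d_i]_i\,x,\label{eq:comm}\\
\sum_{k=0}^{r}(-1)^k\pi^{\binom k2p_i}\genfrac{[}{]}{0pt}{}{r}{k}_i E_i^{r-k}E_jE_i^k=0
\qquad(i\ne j,\ r=1-\al_i\cdot\al_j/d_i),\label{eq:serre}
\end{gather}
and \eqref{eq:serre} with $F$ in place of $E$. Morphisms are even. These modules lie in the category $\catO$ of \cite{CHW}.

The coproduct $\Delta$ of \cite{CHW} acts on a tensor product by
\begin{equation}\label{eq:coprod}
\begin{aligned}
E_i(x\otimes y)&=E_ix\otimes y+\pi^{p_ip(x)}(\pi q)^{\al_i\cdot|x|}\,x\otimes E_iy,\\
F_i(x\otimes y)&=q^{-\al_i\cdot|y|}\,F_ix\otimes y+\pi^{p_ip(x)}\,x\otimes F_iy .
\end{aligned}
\end{equation}
The antipode gives an action on the dual $M^*$ of a module $M$. It is the unique action for which the evaluation $M^*\otimes M\to\kk$ is a morphism.

Let $V=V(\lambda)$ be the module generated by an even highest weight vector of weight $\lambda$ which is simple at each of the four values of $\tau$. The weights of $V$ and of $V^*$ lie in $\lambda+Q=-\lambda+Q$.

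If we put $\tau=1$ and write $v$ for $q$ in these definitions, we get the type $1$ modules of the ordinary quantum group $U_v=U_v(\so(2n+1))$ over $\Q(v)$. We denote its Chevalley generators by $e_i,f_i$ and its simple module of highest weight $\lambda$ by $L$.

\subsection{The $\cR$-matrix}
Let $\overline\Delta$ be the action on tensor products obtained by replacing $q$ with $\pi q^{-1}$ in the coefficients of \eqref{eq:coprod}. Let $\UU^+$ and $\UU^-$ be the subalgebras generated by the $E_i$ and by the $F_i$.

\begin{prop}[{\cite[Theorem 3.1.1]{CHW}}]\label{prop:theta}
There is a unique family $\Theta_\nu\in\UU^-_{-\nu}\otimes\UU^+_\nu$, indexed by the nonnegative combinations $\nu$ of simple roots, such that $\Theta_0=1\otimes1$ and $\Theta=\sum_\nu\Theta_\nu$ satisfies $\Delta(u)\Theta=\Theta\overline\Delta(u)$ for all $u\in\UU$.
\end{prop}

At $\tau=1$ this is Lusztig's quasi-$\cR$-matrix. For $\nu,\nu'\in Q$ put
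\[
\frf(\lambda+\nu,\lambda+\nu')=(\pi q)^{-\nu\cdot\lambda}\,q^{-\nu'\cdot(\lambda+\nu)} .
\]
Then $\frf(\lambda,\lambda)=1$ and, by \eqref{eq:P}, $\frf(-\lambda,-\lambda)=\pi^{2\lambda\cdot\lambda}=\pi^P$. For $W=V$ or $V^*$, define operators on $W\otimes W$ by
\[
\cR=\Theta\circ\Psi,\qquad \Psi(x\otimes y)=\pi^{p(x)p(y)}\,\frf(|y|,|x|)\,y\otimes x .
\]
The next lemma is the usual computation, also made in \cite{C}. We include it to keep the proof self-contained.

\begin{lem}\label{lem:R}
The map $\cR$ is an automorphism of the $\UU$-module $W\otimes W$.
\end{lem}

\begin{proof}
It is bijective because $\Theta$ is unipotent. Since the form is even on $Q$,
\[
\frf(\mu+\al_i,\mu')=(\pi q)^{-\al_i\cdot\mu'}\frf(\mu,\mu'),\qquad
\frf(\mu,\mu'+\al_i)=q^{-\al_i\cdot\mu}\frf(\mu,\mu').
\]
Hence, with $c=\pi^{p(x)p(y)}\frf(|y|,|x|)$,
\begin{align*}
\Psi(E_i(x\otimes y))&=c\,\bigl(E_iy\otimes x+\pi^{p_ip(y)}q^{-\al_i\cdot|y|}\,y\otimes E_ix\bigr),\\
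\Psi(F_i(x\otimes y))&=c\,\bigl((\pi q)^{\al_i\cdot|x|}F_iy\otimes x+\pi^{p_ip(y)}\,y\otimes F_ix\bigr).
\end{align*}
This says that $\Psi\Delta(u)=\overline\Delta(u)\Psi$. Now apply Proposition \ref{prop:theta}.
\end{proof}

\section{Diagrams and their maps}

\subsection{The covering calculus}\label{subsec:maps}
Every oriented tangle has a \emph{slice diagram}, read from bottom to top, in which each slice consists of vertical strands and one elementary piece. The elementary pieces are the four oriented cups and caps, and the crossings whose strands both point up or both point down. Upward strands carry $V$ and downward strands carry $V^*$.

Let $B$ be a homogeneous basis of $V$, let $\{b^\vee\}$ be the dual basis, and put $\gamma(b)=\tau^{-P}\pi^{p(b)}q^{\rho\cdot|b|}$. The caps and cups are sent to
\begin{equation}\label{eq:cups}
\begin{aligned}
\ev&:b^\vee\otimes b'\mapsto\delta_{b,b'},&
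\coqtr&:1\mapsto\sum_{b\in B}b\otimes b^\vee,\\
\qtr&:b'\otimes b^\vee\mapsto\gamma(b)^{-1}\delta_{b,b'},\qquad&
\coev&:1\mapsto\sum_{b\in B}\gamma(b)\,b^\vee\otimes b .
\end{aligned}
\end{equation}
Those in the second row are traversed from left to right. The positive crossings are sent to
\begin{equation}\label{eq:cross}
C_\uparrow=\tau^{-P}q^{\rho\cdot\lambda}\,\cR\ \text{ on }V\otimes V,\qquad
C_\downarrow=\tau^{P}q^{\rho\cdot\lambda}\,\cR\ \text{ on }V^*\otimes V^*,
\end{equation}
and the negative crossings to their inverses. Tensoring with identities and composing, we obtain a $\kk$-linear map $J(D)$ for each slice diagram $D$.

These are the renormalized maps of \cite[\S3.3]{C}, with Clark's framing factor $\pi^P\frf(\lambda,\lambda)^{-1}q^{\rho\cdot\lambda}$ absorbed into the crossings. He allows any constant multiple of our $\frf$, but the constant cancels against this factor.

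\subsection{Two classical invariants}

\begin{thm}[{\cite{RT}, \cite[Theorem I.2.5]{T}}]\label{thm:RT}
Let $M$ be an object of a ribbon category, linear over a field, whose twist is a scalar $\theta$. Send cups and caps to the duality morphisms of $M$, positive crossings to $\theta^{-1}$ times the braiding, and negative crossings to the inverses of these. Then the morphism attached to a slice diagram depends only on the isotopy class of the oriented tangle.
\end{thm}

The finite-dimensional type $1$ modules of $U_v$ form a ribbon category over $\Q(v^{1/2})$; see \cite[Chapter 32]{L} and \cite[Chapter XI]{T}. In our conventions the braiding is $x\otimes y\mapsto v^{-|x|\cdot|y|}\Theta(y\otimes x)$, the duality morphisms of $L$ are \eqref{eq:cups} at $\tau=1$, and the twist of $L$ is $v^{-\lambda\cdot(\lambda+\rho)}$. At $\tau=1$ we also have $\frf(\mu,\mu')=v^{\lambda\cdot\lambda-\mu\cdot\mu'}$. So the invariant which Theorem \ref{thm:RT} attaches to $L$ is given by the formulas of \S\ref{subsec:maps} with $\tau=1$ and $q=v$. We denote it by $\Jso(D)$. It is a $U_v$-morphism defined over $\Q(v)$.

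The second invariant keeps track of signs. Let $N(D)$ be the number of crossings of $D$ plus the number of cups and caps traversed from left to right.

\begin{lem}\label{lem:N}
The parity of $N(D)$ is an isotopy invariant. For a link with $\ell$ components, $N(D)\equiv\ell\pmod 2$.
\end{lem}

\begin{proof}
Apply Theorem \ref{thm:RT} to the odd line in the symmetric category of super vector spaces, with trivial twist. Crossings and left-to-right cups and caps give $-1$, and the other cups and caps give $1$. So the invariant is $(-1)^{N(D)}$. It is unaffected by crossing changes, so for a link we may compute it on $\ell$ disjoint round circles, where $N=\ell$.
\end{proof}

\section{Comparing the two calculi}

\subsection{A bilinear form}
Let $\Lambda=\Z\al_0\oplus Q$, where $\al_0$ is a new free generator. Extend weight and parity additively to $\Lambda$ by giving $\al_0$ weight $\lambda$ and even parity. Dot products of elements of $\Lambda$ are those of their weights. With $d_0=0$, define a bilinear form $\phi:\Lambda\times\Lambda\to\Z$ by
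\[
\phi(\al_i,\al_j)=
\begin{cases}
\al_i\cdot\al_j& i<j,\\
-d_i& i=j,\\
0& i>j,
\end{cases}
\qquad(0\le i,j\le n).
\]
For $1\le i\le n$ and $\xi\in\Lambda$, abbreviate $\phi_i(\xi)=\phi(\al_i,\xi)$ and $\psi_i(\xi)=\phi_i(\xi)+\al_i\cdot\xi$. The form is chosen so that
\begin{equation}\label{eq:key}
\phi(\xi,\al_i)\equiv\psi_i(\xi)+2p_i\,p(\xi)\pmod 4 .
\end{equation}
It suffices to check this for $\xi=\al_j$. For $j<i$ both sides equal $\al_i\cdot\al_j$. For $j>i$ it reads $0\equiv2\,\al_i\cdot\al_j$, and for $j=i$ it reads $-d_i\equiv d_i+2p_i$.

From now on we extend the scalars of $U_v$-modules from $\Q(v)$ to $\kk$. We call such a module \emph{graded} if it has a $\Lambda$-grading, compatible with weights, in which $e_i$ and $f_i$ have degrees $\al_i$ and $-\al_i$. Grade $L$ by placing the weight $\lambda-\nu$ in degree $\al_0-\nu$. Give $L^*$ the opposite degrees, and add degrees in tensor products. The maps $\Jso(D)$ preserve degree, since they preserve both the weight and the coefficient of $\al_0$, which is the number of upward strands minus the number of downward strands.

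\subsection{Twisting modules}
Let $M$ be a graded $U_v$-module. Give a vector $x$ of degree $\xi$ the parity $p(\xi)$, and set
\begin{equation}\label{eq:twist}
E_ix=\tau^{\phi_i(\xi)}e_ix,\qquad F_ix=\tau^{-\psi_i(\xi)}f_ix .
\end{equation}
We write $M^\phi$ for $M$ with these operators.

\begin{prop}\label{prop:twist}\leavevmode
\begin{enumerate}
\item $M^\phi$ is a $\UU$-module, and a degree-preserving $U_v$-morphism $M\to M'$ is also a $\UU$-morphism $M^\phi\to M'^\phi$.
\item For graded modules $M_1,\dots,M_m$, the diagonal map
\[
\Phi(x_1\otimes\dots\otimes x_m)=\tau^{\sum_{a<b}\phi(\deg x_a,\,\deg x_b)}\,x_1\otimes\dots\otimes x_m
\]
is a $\UU$-isomorphism $M_1^\phi\otimes\dots\otimes M_m^\phi\to(M_1\otimes\dots\otimes M_m)^\phi$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{eq:qv}, $[m]_i$ is $\tau^{d_i(1-m)}$ times its counterpart for $U_v$. Hence $\genfrac{[}{]}{0pt}{}{r}{k}_i$ is $\tau^{-d_ik(r-k)}$ times its counterpart.

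Let $x$ have degree $\xi$, and put $c=\phi_i(\xi)-\psi_j(\xi)$. Then
\[
E_iF_jx=\tau^{c-\phi(\al_i,\al_j)}e_if_jx,\qquad
\pi^{p_ip_j}F_jE_ix=\tau^{c-\psi_j(\al_i)+2p_ip_j}f_je_ix .
\]
The two exponents agree modulo $4$ by \eqref{eq:key}, and for $i=j$ the first is $d_i-\al_i\cdot\xi$. So \eqref{eq:comm} follows from the same relation for $U_v$.

On vectors of a fixed degree, $E_{i_1}\cdots E_{i_s}$ is $e_{i_1}\cdots e_{i_s}$ times $\tau$ to the power $\sum_{a<b}\phi(\al_{i_a},\al_{i_b})$ plus a term independent of the order of the factors. The same holds for the $F$'s, with $\phi(\al,\beta)+\al\cdot\beta$ in place of $\phi(\al,\beta)$. In both cases, for $i\neq j$, moving the $j$-th generator one step to the left past the $i$-th changes the exponent by $\phi(\al_j,\al_i)-\phi(\al_i,\al_j)\equiv\al_i\cdot\al_j$. Thus, up to a common factor, the $k$-th term of \eqref{eq:serre} is the $k$-th term of the Serre relation of $U_v$ times $\tau$ to the power
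\[
d_ik(k-1)-d_ik(r-k)+k\,\al_i\cdot\al_j=2d_ik(k-1)+2k\,\al_i\cdot\al_j\equiv0\pmod 4 .
\]
Here we used $d_ir=d_i-\al_i\cdot\al_j$. This proves the Serre relations. The claim about morphisms is clear from \eqref{eq:twist}.

(2) By bilinearity of $\phi$ and induction, we may take $m=2$. Let $x$ and $y$ have degrees $\xi$ and $\eta$, and put $c=\phi(\xi,\eta)$. By \eqref{eq:coprod} and \eqref{eq:qv},
\begin{align*}
\Phi(E_i(x\otimes y))&=\tau^{c+\phi_i(\eta)}\bigl(\tau^{\phi_i(\xi)}e_ix\otimes y
+\tau^{2p_ip(\xi)-\al_i\cdot\xi+\phi(\xi,\al_i)}\,v^{\al_i\cdot\xi}\,x\otimes e_iy\bigr),\\
\Phi(F_i(x\otimes y))&=\tau^{c-\psi_i(\eta)}\bigl(\tau^{-\psi_i(\xi)}v^{-\al_i\cdot\eta}f_ix\otimes y
+\tau^{2p_ip(\xi)-\phi(\xi,\al_i)}\,x\otimes f_iy\bigr).
\end{align*}
By \eqref{eq:key}, the two powers of $\tau$ inside each bracket are equal. So the right-hand sides are $\tau^{c+\phi_i(\xi+\eta)}e_i(x\otimes y)$ and $\tau^{c-\psi_i(\xi+\eta)}f_i(x\otimes y)$, which are $E_i\Phi(x\otimes y)$ and $F_i\Phi(x\otimes y)$.
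\end{proof}

On each weight space, $E_i$ and $F_i$ differ from $e_i$ and $f_i$ by units. Hence $L^\phi$ is generated by an even highest weight vector of weight $\lambda$ and is simple at each value of $\tau$. We may therefore identify
\[
V=L^\phi .
\]
By Proposition \ref{prop:twist}, the composite of $\Phi$ with the evaluation of $L$ is a $\UU$-morphism $(L^*)^\phi\otimes L^\phi\to\kk$. It is a perfect pairing, so it identifies
\[
V^*=(L^*)^\phi .
\]
Explicitly, let $B$ be a homogeneous basis of $L$, with dual basis $\{b^*\}$ in $L^*$. Then $b^\vee=\tau^{\phi(\deg b,\deg b)}b^*$, and therefore
\begin{equation}\label{eq:dual}
\Phi(b^\vee\otimes b)=b^*\otimes b,\qquad\Phi(b\otimes b^\vee)=b\otimes b^* .
\end{equation}
With these identifications, $J(D)$ and $\Phi^{-1}\circ\Jso(D)\circ\Phi$ have the same source and target for every $D$. The second map is a $\UU$-morphism by Proposition \ref{prop:twist}.

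\subsection{The elementary diagrams}

\begin{lem}\label{lem:elem}
If $D$ is a single cup, cap or crossing, then
\[
J(D)=\epsilon^{N(D)}\,\Phi^{-1}\circ\Jso(D)\circ\Phi .
\]
\end{lem}

\begin{proof}
If $b$ has weight $\lambda-\nu$, then by \eqref{eq:rho}
\[
\gamma(b)=\tau^{-P+2p(\nu)+\rho\cdot\lambda-\rho\cdot\nu}\,v^{\rho\cdot|b|}=\epsilon\,v^{\rho\cdot|b|}.
\]
Together with \eqref{eq:dual} and $\epsilon^{-1}=\epsilon$, this settles the four cups and caps.

For crossings it is enough to treat the positive ones. Let $W=V$ or $V^*$, and put $C=J(D)$ and $C'=\Phi^{-1}\circ\Jso(D)\circ\Phi$. Both are $\UU$-endomorphisms of $W\otimes W$, the first by Lemma \ref{lem:R}. Let $w_+$ and $w_-$ be generators of the highest and lowest weight spaces of $W$. Then $W=\UU^-w_+=\UU^+w_-$, because the same holds for $L$ and $L^*$.

The vector $w_+\otimes w_-$ generates $W\otimes W$. Indeed, $E_i(w_+\otimes y)$ is a unit times $w_+\otimes E_iy$, so the submodule it generates contains $w_+\otimes W$. And if a submodule contains $x\otimes W$ with $x$ homogeneous, then it contains $F_ix\otimes W$ by \eqref{eq:coprod}.

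The quasi-$\cR$-matrices of $\UU$ and of $U_v$ fix $x\otimes y$ whenever $x$ is a lowest weight vector or $y$ is a highest weight vector. So both $C$ and $C'$ send $w_+\otimes w_-$ to a unit multiple of $w_-\otimes w_+$. It follows that $C$ is a scalar multiple of $C'$.

To find the scalar, take $w=w_+$ if $W=V$ and $w=w_-$ if $W=V^*$. In both cases $w$ is even and $\Theta$ fixes $w\otimes w$. Since $\frf(\lambda,\lambda)=1$ and $\frf(-\lambda,-\lambda)=\pi^P$, formula \eqref{eq:cross} shows that in both cases $C$ multiplies $w\otimes w$ by
\[
\tau^{-P}q^{\rho\cdot\lambda}=\epsilon\,v^{\rho\cdot\lambda}.
\]
The same computation at $\tau=1$ shows that $C'$ multiplies it by $v^{\rho\cdot\lambda}$. Hence $C=\epsilon\,C'$.
\end{proof}

\subsection{The main result}

\begin{thm}\label{thm:main}
For every slice diagram $D$,
\begin{equation}\label{eq:main}
J(D)=\epsilon^{N(D)}\,\Phi^{-1}\circ\Jso(D)\circ\Phi .
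\end{equation}
Consequently, the theorem of the introduction holds.
\end{thm}

\begin{proof}
Consider a single slice, and divide its strands into three blocks: those to the left of the elementary piece, those belonging to it, and those to its right. If the blocks of a pure tensor have total degrees $\xi,\eta,\zeta$, then $\Phi$ acts on it as the tensor product of the maps $\Phi$ of the three blocks, times
\[
\tau^{\phi(\xi,\eta)+\phi(\xi,\zeta)+\phi(\eta,\zeta)}.
\]
The map of the elementary piece preserves the degree $\eta$, where an empty block has degree $0$. So this factor cancels in the conjugation, and \eqref{eq:main} for the slice follows from Lemma \ref{lem:elem}. When slices are composed, the intermediate maps $\Phi$ cancel and $N$ adds. This proves \eqref{eq:main}.

The right-hand side of \eqref{eq:main} is a $\UU$-morphism by Proposition \ref{prop:twist}. It depends only on the isotopy class of the tangle, by Theorem \ref{thm:RT} and Lemma \ref{lem:N}. Thus $J$ is a functor $\mathcal{OTAN}\to\catO$.

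For a link $K$ with $\ell$ components, both maps $\Phi$ are the identity of $\kk$, and $\Jso(D)$ is a rational function $g(v)\in\Q(v)$. By Lemma \ref{lem:N},
\[
J_K^\lambda(q,\tau)=\epsilon^{\ell}g(v)=\tau^{\ell(\rho\cdot\lambda-P)}\,g(\tau^{-1}q).
\]
Setting $\tau=1$ gives $g=\Jso_K^\lambda$. Setting $\tau=\bt$ and $\ell=1$ then gives the formula for knots.
\end{proof}

\begin{example}
Let $n=1$ and let $V$ have rank $2$, so that $\rho\cdot\lambda=P=1$ and $\epsilon=1$. On the span of $w_+\otimes w_-$ and $w_-\otimes w_+$ we have $\Phi=\mathrm{diag}(\tau^{-1},1)$, and Lemma \ref{lem:elem} becomes
\[
\tau^{-1}q\begin{pmatrix}0&q\\ \pi q&1-\pi q^2\end{pmatrix}
=\Phi^{-1}\,v\begin{pmatrix}0&v\\ v&1-v^2\end{pmatrix}\Phi .
\]
The invariant is the Jones polynomial in $v=\tau^{-1}q$, with value $v+v^{-1}$ on the unknot. This agrees with the example computed in \cite[\S3.3]{C}.
\end{example}

\begin{rmk}
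Write $\lambda=(\lambda_1,\dots,\lambda_n)$ in the usual coordinates, so that the $\lambda_a$ are all integers or all halves of odd integers. Then
\[
\bt^{\rho\cdot\lambda-P}=(-1)^{\lfloor\lambda_1\rfloor+\dots+\lfloor\lambda_n\rfloor}.
\]
This is clear for $\lambda=0$. It holds for $\lambda=(\frac12,\dots,\frac12)$, where $\rho\cdot\lambda=n^2\equiv P\pmod 4$. By \eqref{eq:rho}, adding $\nu\in Q$ to $\lambda$ multiplies both sides by $(-1)^{p(\nu)}$, which gives the general case.
\end{rmk}

\end{document}
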